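\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FO}{\mathrm{FO}^{2}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NEXP}{\mathsf{NEXPTIME}}
\newcommand{\TwoNEXP}{\mathsf{2\text{-}NEXPTIME}}

\title{Two-Variable Logic with Many Successors,\\ One Element at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two-variable first-order logic with unary and binary predicates,
any number of which may be declared to be successor relations of linear
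orders. Michaliszyn and Witkowski proved that satisfiability for this logic,
over arbitrary order types, is in $\TwoNEXP$. We give a short, self-contained
proof of their theorem.

Our certificate is a finite substructure of a model with two marked subsets,
found by one application of the pigeonhole principle to atomic types of
pairs. It grows back into a model by the addition of missing witnesses, one
at a time. A new element has at most one neighbour when it is added, so no
cycle can form. The proof needs no star types, multiplicity bounds, height
vectors or matchings.
\end{abstract}

\section{Introduction}
We give a short proof that two-variable first-order logic, $\FO$, is
decidable with arbitrarily many successor relations. A sentence comes with
distinguished predicates $S_1,\ldots,S_k$, each of which has to be
interpreted as the immediate-successor relation of a linear order on the
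domain. The sentence cannot mention the orders, and any order type is
allowed.

Without distinguished predicates, $\FO$ has the finite-model
property~\cite{mortimer} and its satisfiability problem is
$\NEXP$-complete~\cite{furer,gkv}. With three visible linear orders the
problem is undecidable~\cite{kieronski}. Successors fall between these
cases. One of them is enough to force infinite models, and several of them
can be forced to share edges, so that they cannot be constructed separately.
Michaliszyn and Witkowski nevertheless obtained the following result.

\begin{theorem}[{\cite[Theorem~1]{mw}}]\label{thm:main}
Satisfiability of $\FO$ with distinguished successors $S_1,\ldots,S_k$ is in
$\TwoNEXP$, where $k$ is part of the input and further unary and binary
predicates may be used freely. The problem is $\NEXP$-hard even for $k=1$.
\end{theorem}

\paragraph*{A piece of the model as a certificate.}
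The proof in~\cite{mw} describes a model by its star types, that is, its
complete successor neighbourhoods. It bounds the multiplicities of some star
types, stores their realizations in an interface, and describes the other
elements by rows of binary assignments. To rebuild a model, it places copies
of the rows at heights in $\ZZ^k$, matches their successor requirements
between heights, and assigns the non-adjacent witnesses in a separate pass.

We replace this by two observations. First, start with one element of each
$1$-type, and keep adding neighbours and witnesses. The set of types of pairs
whose second element is still uncollected can only shrink, so it soon stays
the same for one step. At that point every such pair can be traded for one of
the same type whose second element has no neighbour in the collected set.

Second, an element with no neighbour in the collected set can be copied
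without creating any successor edge. We supply a missing witness by making
such a copy and changing the type of a single pair. Adjacent and non-adjacent
witnesses are treated alike. Shared edges and additional binary predicates
need no attention, because the type of a pair is always copied whole.

\paragraph*{Consequences.}
The argument also recovers two further results of~\cite{mw}: the $\TwoNEXP$
bound for infinite satisfiability, and a doubly exponential size beyond which
a finite model implies an infinite one (Corollary~\ref{cor:infinite}). Our
contribution is the proof, and the complexity bounds are unchanged.

\subsection{Related work}
The closest work is~\cite{mw}, which contains the only earlier proof of
Theorem~\ref{thm:main} that we know.

\paragraph*{What we borrow.}
From~\cite{mw} we take the alternative between a small finite model and a
certificate for an infinite one, the use of a finite core to which no new
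element is adjacent, and the dense ordering of components. The last is
reproved as Lemma~\ref{lem:dense}. Our pigeonhole argument does the job of
their closure operation on star types, and our invariant (G1) does the job
of their rows. Their construction also preserves the set of realized star
types. Ours need not, and the theorem does not require it.

\paragraph*{Kings, courts and unravellings.}
Keeping some elements and their witnesses intact, while copying the others,
is the method of kings and court of Gr\"adel, Kolaitis and Vardi~\cite{gkv}.
Gr\"adel, Otto and Rosen separate a finite part from an infinitely repeated
part in two-variable logic with counting~\cite{gor}. Avoiding cycles by
always taking a fresh witness is the usual unravelling of modal and guarded
logics; see~\cite{gradel}.

\paragraph*{Finite structures.}
Finite satisfiability with two successors was studied by
Manuel~\cite{manuel} and is $\NEXP$-complete~\cite{figueira,cw}. For any
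number of successors, Je\.z, Michaliszyn and Witkowski place it in doubly
exponential space~\cite{jmw}. Bednarczyk, Kojelis and
Szyma\'nski~\cite{bks} settle the remaining finite cases for two orders and
their successors. We use none of these results.

\paragraph*{Reading guide.}
Section~\ref{sec:prelim} sets up the notation, and Section~\ref{sec:cert}
defines certificates. Section~\ref{sec:models} passes from certificates to
models and back, and Section~\ref{sec:decision} deduces
Theorem~\ref{thm:main}. The appendices contain the standard normalization
and an example.

\section{Preliminaries}\label{sec:prelim}
Signatures are finite, consist of unary and binary predicates, and include
$S_1,\ldots,S_k$ with $k\geq1$. Equality is available and domains are
nonempty. We use the same letter for a structure and its domain.
Substructures are always induced.

\begin{definition}
A structure $A$ is \emph{admissible} if for every $i$ there is a strict
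linear order $<_i$ on $A$ such that $S_i(a,b)$ holds exactly when $a<_ib$
and no element lies strictly between $a$ and $b$ in $<_i$. A sentence is
\emph{satisfiable} if it has an admissible model.
\end{definition}

Let $n$ be the length of the input, signature included. In polynomial time
we can bring the input into \emph{Scott normal form}
\[
 \Phi=\forall x\forall y\,\alpha(x,y)\ \land\
      \bigwedge_{j=1}^{m}\forall x\exists y\,\beta_j(x,y),
\]
with $\alpha$ and the $\beta_j$ quantifier-free
(Appendix~\ref{app:scott}). The models of the input are the reducts of the
models of $\Phi$, so domains and successors are unaffected. We fix $\Phi$
from now on. If $\beta_j(a,b)$ holds, then $b$ is a \emph{$j$-witness} for
$a$. We say that $a$ \emph{has its witnesses in} $X$ if $X$ contains a
$j$-witness for $a$ for every $j$.

\paragraph*{Types.}
The \emph{type} $\tp_A(a,b)$ is the set of atoms in the variables $x,y$,
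equality included, that hold in $A$ for $x=a$ and $y=b$. We allow $a=b$, and
call $\tp_A(a,a)$ the \emph{$1$-type} of $a$. The type of $(a,b)$ determines
whether $a=b$, the $1$-types of $a$ and $b$, the type of $(b,a)$, and the
truth of $\alpha(a,b)$ and each $\beta_j(a,b)$. If $\Phi$ has $u$ unary and
$w$ binary predicates, there are at most $t=2^{2u+4w+1}$ types. We put
\begin{equation}\label{eq:N}
 s=1+2k+m,\qquad N=2t\,s^{t+2}.
\end{equation}
Thus $N\leq2^{2^{n^{O(1)}}}$.

Since no predicate has arity above two, we can add an element $q$ to a
structure by choosing its $1$-type and, independently for each old element
$z$, the type of $(z,q)$. Any type of two distinct elements with the correct
$1$-types may be chosen.

\paragraph*{Paths and successors.}
Elements $a,b$ are \emph{neighbours} if $S_i(a,b)$ or $S_i(b,a)$ holds for
some $i$. A directed graph is a \emph{union of paths} if all in-degrees and
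out-degrees are at most one and there is no directed cycle, loops included.
Its \emph{components} are those of the underlying undirected graph. A
structure is \emph{legal} if it satisfies $\forall x\forall y\,\alpha$ and
each $S_i$ is a union of paths. In a legal structure each element has at most
$2k$ neighbours. Every substructure of an admissible model of $\Phi$ is
legal.

\begin{lemma}[Dense ordering~\cite{mw}]\label{lem:dense}
If a countable union of paths has infinitely many components, then it is the
immediate-successor relation of a linear order.
\end{lemma}
\begin{proof}
Each component is a finite or infinite directed path. Ordered along its
edges, it has precisely these edges as consecutive pairs. Take the ordered
sum of the components, arranged in the order type of $\QQ$. A whole component
lies between any two others, so no further pair is consecutive.
\end{proof}

\section{The certificate}\label{sec:cert}
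A certificate is a finite structure $F$ with two subsets. The \emph{core}
$C$ is never copied. The set $D\supseteq C$ is the initial part of the model
to be built. The elements outside $D$ only provide types of pairs.

\begin{definition}\label{def:cert}
Let $F$ be a finite legal structure and let $C\subseteq D\subseteq F$, with
$C\neq F$. An element of $D\setminus C$ is \emph{detached} if it has no
neighbour in $C$. The triple $(F,C,D)$ is a \emph{certificate}, of size
$|F|$, if:
\begin{enumerate}[({C}1)]
\item every $1$-type realized in $F$ is realized in $C$;
\item the elements of $C$ have their witnesses in $D$, and the elements of
$D$ have their witnesses in $F$;
\item for all $a\in F$ and $b\in F\setminus C$ there are $a'\in F$ and a
detached $b'$ with $\tp_F(a',b')=\tp_F(a,b)$.
\end{enumerate}
\end{definition}

By (C1) the core is nonempty. By (C3) and $C\neq F$, some element is
detached.

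\section{From certificates to models and back}\label{sec:models}

\subsection{Adding one element}
Fix a certificate $(F,C,D)$. We build a model as a union of finite
structures, in which each element $p$ imitates an element $g(p)\in D$, its
\emph{guide}.

\begin{definition}
A \emph{stage} is a finite legal structure $G$ that extends the substructure
of $F$ on $D$, together with a map $g\colon G\to D$ such that for every
$p\in G$:
\begin{enumerate}[({G}1)]
\item $\tp_G(p,c)=\tp_F(g(p),c)$ for all $c\in C$;
\item for every neighbour $z$ of $p$ in $G$ there is $b\in F$ with
$\tp_G(p,z)=\tp_F(g(p),b)$.
\end{enumerate}
\end{definition}

By (G1), an element has the same $1$-type as its guide. The substructure on
$D$, with $g$ the identity, is a stage.

\paragraph*{Copying a detached element.}
Let $G$ be a stage and let $e$ be detached. For each $z\in G$, use (C1) to
choose $c_z\in C$ with the $1$-type of $z$, taking $c_z=z$ when $z\in C$.
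Define $G+e$ by adding a new element $q$, with the $1$-type of $e$, and
setting
\[
 g(q)=e,\qquad \tp(z,q)=\tp_F(c_z,e)\quad\text{for all }z\in G.
\]
As $e$ is detached, it is distinct from every $c_z$ and is not a neighbour
of any of them. Hence the definition is consistent and $q$ has no
neighbours. All the types just assigned occur in $F$, so $G+e$ is legal.
Condition (G1) holds at $q$ because $c_z=z$ on $C$, and (G2) acquires no new
instance. Thus $G+e$ is a stage.

\begin{lemma}[Adding a witness]\label{lem:step}
Suppose that an element $p$ of a stage $G$ has no $j$-witness in $G$. Then
$G$ extends to a stage with one more element $q$, such that $q$ is a
$j$-witness for $p$ and has no neighbour other than possibly $p$.
\end{lemma}
\begin{proof}
By (C2) and $D\subseteq G$, we have $p\notin C$. Let $a=g(p)$, and let
$b\in F$ be a $j$-witness for $a$, again by (C2). Then $b\neq a$, or else $p$
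would be its own $j$-witness. Also $b\notin C$, or else $b$ would be a
$j$-witness for $p$ by (G1). So (C3) gives $a'\in F$ and a detached $b'$ with
$\tp_F(a',b')=\tp_F(a,b)$. Form $G+b'$, with new element $q$, and change the
type of the one pair $(p,q)$ to
\begin{equation}\label{eq:pair}
 \tp(p,q)=\tp_F(a,b)=\tp_F(a',b').
\end{equation}
This is consistent, since $a\neq b$ and the elements $p,q$ have the $1$-types
of $a,b'$, respectively. Now $q$ is a $j$-witness for $p$, and $p$ is its
only possible neighbour.

We check that the result is a stage. The new type occurs in $F$, so $\alpha$
holds on $(p,q)$ and $(q,p)$. Condition (G1) is unaffected because
$p,q\notin C$. Since $g(p)=a$ and $g(q)=b'$, equation~\eqref{eq:pair} gives
(G2) for the changed pair at both ends.

It remains to see that each $S_i$ is a union of paths. A new cycle would pass
through $q$, so it would be $p\to q\to p$. By~\eqref{eq:pair}, $F$ would then
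contain the cycle $a\to b\to a$, which is impossible. The degree bounds can
fail only at $p$. Suppose that $S_i(p,q)$ and $S_i(p,z)$ hold, with $z\in G$.
By (G2), $\tp_G(p,z)=\tp_F(a,b'')$ for some $b''\in F$. Both $b$ and $b''$
are $S_i$-successors of $a$ in $F$, so $b''=b$. But then $z$ is a $j$-witness
for $p$ in $G$, contrary to the hypothesis. The same argument excludes a
second $S_i$-predecessor of $p$.
\end{proof}

\begin{lemma}[Realization]\label{lem:realize}
If there is a certificate, then $\Phi$ has a countably infinite admissible
model.
\end{lemma}
\begin{proof}
Start with the stage on $D$, fix a detached element $e$, and perform
infinitely many rounds. In each round, first pass from the current stage $G$
to $G+e$. Then go through the finitely many pairs $(p,j)$ with $p\in G$, and
apply Lemma~\ref{lem:step} whenever $p$ still lacks a $j$-witness.

Let $A$ be the union of the resulting chain. It is countably infinite. It is
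legal, because a violation would already appear in some stage. Every element
eventually receives all its witnesses, so $A\models\Phi$.

Each added element has at most one neighbour among the older elements, so no
step joins two components of any $S_i$. Each round opens a new component of
every $S_i$. Hence every $S_i$ has infinitely many components in $A$, and
Lemma~\ref{lem:dense} shows that $A$ is admissible.
\end{proof}

\subsection{Cutting a certificate out of a model}

\begin{lemma}[Extraction]\label{lem:extract}
If $\Phi$ has an admissible model $A$, finite or infinite, with more than $N$
elements, then there is a certificate of size at most $N$.
\end{lemma}
\begin{proof}
Choose a $j$-witness for every element of $A$ and every $j$. Let $C_0$
consist of one element of each $1$-type realized in $A$. Obtain $C_{r+1}$
from $C_r$ by adding all neighbours and chosen witnesses of its elements.
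Then $|C_r|\leq ts^r$. The sets
\[
 T_r=\{\tp_A(a,b): a\in A,\ b\in A\setminus C_r\}
\]
satisfy $T_0\supseteq T_1\supseteq\cdots$ and $|T_0|\leq t$. Hence
$T_r=T_{r+1}$ for some $r\leq t$. This set is nonempty, since
$|C_r|\leq N<|A|$.

For each $\tau\in T_r=T_{r+1}$, pick a pair $(a_\tau,b_\tau)$ of type $\tau$
with $b_\tau\notin C_{r+1}$. Put
\[
 C=C_r,\qquad D=C_{r+1}\cup\{a_\tau,b_\tau:\tau\in T_r\},
\]
and let $F$ be the substructure of $A$ on $D$ and the chosen witnesses of the
elements of $D$. It is legal, and
$|F|\leq s|D|\leq s(ts^{t+1}+2t)\leq N$.

Conditions (C1) and (C2) hold by construction. Each $b_\tau$ is detached,
because $C_{r+1}$ contains $C$ and all its neighbours. In particular
$C\neq F$. Finally, a pair $(a,b)$ in $F$ with $b\notin C$ has some type
$\tau\in T_r$, and $(a_\tau,b_\tau)$ is the pair required by (C3).
\end{proof}

\begin{proposition}\label{prop:equiv}
The following are equivalent:
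\begin{enumerate}[(a)]
\item $\Phi$ has an admissible model with more than $N$ elements;
\item there is a certificate of size at most $N$;
\item $\Phi$ has a countably infinite admissible model.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma~\ref{lem:extract} leads from (a) to (b), Lemma~\ref{lem:realize} leads
from (b) to (c), and (c) trivially implies (a).
\end{proof}

\section{The decision procedure and its consequences}\label{sec:decision}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $\Phi$ and $N$. Guess a structure $F$ with at most $N$ elements and
two subsets $C,D$. Accept if either
\begin{enumerate}[(1)]
\item $F\models\Phi$ and each $S_i$ is one directed path through all of $F$,
or
\item $(F,C,D)$ is a certificate.
\end{enumerate}
The first test covers exactly the admissible models with at most $N$
elements. By Proposition~\ref{prop:equiv}, the second can succeed exactly
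when there is a larger admissible model. The guess has $O(|\Phi|N^2)$ bits.
Both tests take time polynomial in $|\Phi|$ and $N$: apart from following
paths, they inspect at most four elements at a time. By~\eqref{eq:N}, the
running time is $2^{2^{n^{O(1)}}}$, and $k$ enters this bound only through
$n$.

For the lower bound, we use the $\NEXP$-hardness of satisfiability for
ordinary $\FO$ with unary and binary predicates~\cite{furer,gkv}. An
ordinary sentence that has a model has a finite or countable one, whose
domain can be linearly ordered. Adding an unused distinguished predicate
$S_1$ to the signature therefore does not change the answer.
\end{proof}

\begin{corollary}[cf.~\cite{mw}]\label{cor:infinite}
Whether a sentence has an infinite admissible model can be decided in
$\TwoNEXP$. If it has none, then all its admissible models have at most $N$
elements.
\end{corollary}
\begin{proof}
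Run test (2) alone, and apply Proposition~\ref{prop:equiv}.
\end{proof}

\section{Conclusion}
Satisfiability with many successors comes down to a pigeonhole argument on
types of pairs and a lemma that adds one witness. The orders themselves are
constructed only at the very end, in Lemma~\ref{lem:dense}.

Two questions from~\cite{mw} are not answered here. The first is the exact
complexity. Sentences of polynomial size can force a finite set of doubly
exponential size~\cite[Appendix~B]{mw}, which suggests that a better upper
bound would need a compressed description of the core. The second is
satisfiability over well-founded or scattered orders, where
Lemma~\ref{lem:dense} does not apply.

\appendix
\section{Scott normal form}\label{app:scott}
We recall Scott's construction; see~\cite{gkv}. Write every universal
quantifier of the input as $\neg\exists\neg$. While a quantifier remains,
take a subformula $\exists y\,\theta$ with $\theta$ quantifier-free, replace
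it by $U(x)$ for a fresh unary predicate $U$, and record the clauses
\[
 \forall x\forall y\,(\theta\to U(x)),\qquad
 \forall x\exists y\,(U(x)\to\theta).
\]
Together they say that $U(x)\leftrightarrow\exists y\,\theta$ holds for every
$x$, whether or not $x$ occurs in $\theta$. A subformula $\exists x\,\theta$
is replaced by $U(y)$, and its clauses are recorded with $x$ and $y$
exchanged in $\theta$.

After at most $n$ steps a quantifier-free formula $\chi$ is left. Under the
recorded clauses it is equivalent to the input, for all values of $x$ and
$y$. Let $\Phi$ be the conjunction of $\forall x\forall y\,\chi$ and the
recorded clauses, with the purely universal conjuncts merged into one. Every
model of $\Phi$ satisfies the input, and every model of the input expands to
a model of $\Phi$.

\section{A certificate with five elements}\label{app:example}
Take one successor $S$ and one unary predicate $K$, and let
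\begin{gather*}
 \alpha=\bigl((K(x)\land K(y))\to x=y\bigr)\land
        \bigl(S(x,y)\to\neg K(y)\bigr),\\
 \beta_1=K(y),\qquad \beta_2=S(x,y),\qquad \beta_3=K(x)\lor S(y,x).
\end{gather*}
Thus every element has a successor, and exactly one element, marked by $K$,
has no predecessor. Let $F$ be the path $0\to1\to2\to3\to4$ with $K=\{0\}$,
and put $C=\{0,1\}$ and $D=\{0,1,2,3\}$. The only detached element is $3$.
Conditions (C1) and (C2) are immediate. For (C3), every pair $(a,b)$ with
$b\geq2$ has the type of one of $(0,3)$, $(1,3)$, $(2,3)$, $(3,3)$, $(4,3)$.

Suppose that an element guided by $3$ lacks a predecessor. Its guide has the
predecessor $2$, but a copy of $2$ would give $1$ a second successor.
Lemma~\ref{lem:step} trades the pair $(3,2)$ for $(4,3)$ and copies $3$
instead. For a missing successor it trades $(3,4)$ for $(2,3)$, so it does
not matter that $4$ has no successor in $F$. The limit structure consists of
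one path of type $\NN$, starting at $0$, and infinitely many paths of type
$\ZZ$.
\end{document}
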